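# Gaussian fluctuations and sharp convergence rates for Brownian bees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order behaviour in the selection principle for Brownian bees, in every dimension. At equilibrium, the empirical measure satisfies a central limit theorem at scale $N^{-1/2}$ for every bounded measurable test function. The swarm radius is asymptotically Gaussian with variance $\frac{2}{\pi}\frac{\log N}{N}$, as predicted by Siboni, Sasorov and Meerson. We also prove the radial hydrodynamic limit at the optimal rate, uniformly in time, and obtain a rate for arbitrary measurable sets.

## 1. Results

Fix $d\ge1$. In the Brownian bees model, $N$ particles move in $\mathbb R^d$ as independent Brownian motions with generator $\Delta$ and branch at rate 1. At each branching, the particle farthest from the origin is removed.

Let $\mu_t$ be the empirical measure, $X_t^*$ the position of the farthest particle, and $M_t=|X^*_t|$. Let $B_r$ be the centred open ball of radius $r$, and put
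$$F_t(r)=\mu_t(B_r),\qquad g_t(r)=1-F_t(r).$$
The limiting free boundary problem is
$$\partial_tu=\Delta u+u\ \text{ in }B_{R_t},\qquad u=0\ \text{ off }B_{R_t},\qquad \int u_t=1,\qquad u_0=\nu,$$
with $u$ continuous for $t>0$. Let $(U,R)$ be its stationary solution. We identify densities with measures and write $v_t(r)=u_t(B_r)$ and $V(r)=U(B_r)$. The supremum norm is $\|\cdot\|$ and the $L^p(\mathbb P)$ norm is $\|\cdot\|_p$.

### Previous results

Berestycki, Brunet, Nolen and Penington [1] proved two limit theorems, both without a rate.

* **Hydrodynamic limit.** For i.i.d. initial positions, $\mu_t(A)\to u_t(A)$ and $M_t\to R_t$ almost surely.
* **Selection principle.** Under the invariant law $\pi^N$, $\mu(A)\to U(A)$ and $M\to R$ in probability.

Their proof gives an error of order $e^{2t}N^{-1/20}$ for the radial distribution function. The best bound I know is due to Bérard and Frénais [3]. Applied to the radii, it gives $\|F_t-v_t\|\le N^{-\beta}$ with high probability for each $\beta<1/2$, on bounded time intervals. They also prove locally uniform convergence of the extreme particle.

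For $d=1$, Siboni, Sasorov and Meerson [4] predicted $\operatorname{Var}M\sim\frac2\pi\frac{\log N}N$, using a linearised Langevin equation and a cutoff. They observed the same constant numerically for $d=2,3$. I know of no earlier rigorous rate or fluctuation theorem for $\pi^N$.

### New results

Throughout, $\sigma=\sqrt{(\log N)/N}$.

**Theorem 1 (radius).** Under $\pi^N$, in every dimension,
$$\frac{M-R}{\sigma}\longrightarrow\mathcal N\Big(0,\frac2\pi\Big)$$
in distribution and with all moments. Moreover, $\mathbb EM=R+\big(\frac{d-1}{\pi R}+o(1)\big)\sigma^2$.

For bounded measurable $f$, let $f^\circ$ be its spherical average. Let $P_s$ and $P_s^D$ be the Neumann and Dirichlet heat semigroups of $B_R$. Define
$$\Sigma(f)=\operatorname{Var}_U(f)+2\int_0^\infty e^{2s}\Big\langle U,\big(P_sf^\circ-P_sf^\circ(R)+P^D_s(f-f^\circ)\big)^2\Big\rangle\,ds .$$

**Theorem 2 (sharp selection principle).** Under $\pi^N$, for every bounded measurable $f$,
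$$\sqrt N\,\langle\mu-U,f\rangle\longrightarrow\mathcal N(0,\Sigma(f))$$
in distribution. There are $c,C>0$ such that, for large $N$,
$$\sup_{\|f\|\le1}\mathbb E|\langle\mu-U,f\rangle|\le \frac C{\sqrt N},\qquad c\,\frac{\log N}N\le\sup_A|\mathbb E\mu(A)-U(A)|\le C\,\frac{\log N}N .$$

**Theorem 3 (quantitative hydrodynamic limit).** Let the initial positions be i.i.d. with an arbitrary law $\nu$.

(a) For every $2\le p<\infty$,
$$\sup_{t\ge0}\mathbb E\|F_t-v_t\|^p\le C_{p,\nu}N^{-p/2}.$$

(b) For every $\kappa<1/4$ and $p,T<\infty$,
$$\mathbb P\big(|\mu_t(A)-u_t(A)|>N^{-\kappa}\big)\le C_{\kappa,p,T}N^{-p},$$
uniformly in $\nu$, in $t\le T$ and in measurable $A$.

The rate in (a) is optimal, by Theorem 2 and letting $t\to\infty$. The exponent in (b) is not claimed to be optimal.

The main tool is the exact identity (6) below. Its two nonlinear terms are nonnegative, so it bounds $M$ stochastically from below by an asymptotically Gaussian variable. Stationarity determines $\mathbb EM$ accurately enough to force equality.

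## 2. Preliminaries

We take $N$ large. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$. Positive constants $c,C,\gamma$ may change from line to line and do not depend on $N$. We write radial functions as functions of the radius.

We realise the bees inside a free branching Brownian motion (BBM), in which removed particles continue to move and branch. The number of descendants of one particle after time $t$ is geometric with mean $e^t$.

We use the following results of [1, 2]. The numbering is that of the June 2020 arXiv version of [1].

* **(K1)** [1, §§1.2, 2]. The free boundary problem has a unique solution, and $R_t$ is continuous for $t>0$. Let $W$ be Brownian motion started from $\nu$ and $\tau=\inf\{s>0:|W_s|\ge R_s\}$. Then $u_t(A)=e^t\mathbb P(W_t\in A,\tau>t)$, so $\tau$ is $\mathrm{Exp}(1)$. Also $v_t=S_tv_0$ for a semigroup satisfying $\|S_tv-S_tv'\|\le e^t\|v-v'\|$.
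* **(K2)** [1, Props. 2.4, 2.5]. There are $t_0>1$ and $c_0\in(0,\frac12)$ such that $K\ge2$ and $v_0(K)\ge c_0$ imply $v_{t_0}(K-1)\ge2c_0$. For fixed $K$, $R_t\to R$ uniformly over such initial data.
* **(K3)** [1, Prop. 6.1]. If $F_0(r)\ge c_0$ and $j>0$, then $\mathbb P(F_t(r+j)<c_0)\le4dNe^te^{-j^2/(36dt)}$.
* **(K4)** [1, Lemma 4.12]. Let $\varepsilon=N^{-1/4}$. If $g_0(r)\le\varepsilon/4$, then $\mathbb P(\sup_{[\varepsilon,2\varepsilon]}M>r+\varepsilon^{1/3})\le\exp(-\varepsilon^{-1/4})$.
* **(K5)** [1, Thms. 1.2, 1.4]. From any configuration, the law of the process converges in total variation to the unique invariant law $\pi^N$. The selection principle holds.

Let $J$ be the radial solution of $\Delta J+J=0$ with $J(0)=1$. It is bounded, together with all its derivatives. Its first zero is $R$. Let $R_1>R$ be the first positive zero of $J'$. Put
$$\tilde V(r)=U(0)\int_{B_r}J,\qquad \mathcal A=\partial_r^2-\tfrac{d-1}r\partial_r .$$
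Then $\tilde V=V$ on $[0,R]$, $\tilde V>0$ on $(0,R_1)$, and
$$\mathcal A\tilde V=-\tilde V,\qquad \tilde V(R)=1,\quad\tilde V'(R)=0,\quad\tilde V''(R)=-1.\tag{1}$$
Green's formula gives
$$\langle U,(\Delta+1)\varphi\rangle=\varphi^\circ(R).\tag{2}$$

## 3. Proof of Theorem 3

### Bounded times

**Lemma 4.** Let $(\xi_i,n_i)$ be independent, where $\xi_i$ is a nondecreasing, left- or right-continuous process on an interval and $0\le\xi_i\le n_i$. For $p\ge2$,
$$\Big\|\sup_s\Big|\sum_i(\xi_i(s)-\mathbb E\xi_i(s))\Big|\Big\|_p\le C_p\Big(\sum_i\|n_i\|_p^2\Big)^{1/2}.$$

*Proof.* Symmetrise with independent signs and condition on all $(\xi_i,n_i)$. Put $D^2=\sum n_i^2$ and $H=\sum n_i\xi_i\in[0,D^2]$. Monotonicity gives $\sum_i(\xi_i(s)-\xi_i(s'))^2\le|H(s)-H(s')|$. The vectors $(\xi_i(s))_i$ are therefore covered by $1+\varepsilon^{-2}$ Euclidean balls of radius $\varepsilon D$. Dudley's entropy bound shows that the conditional $L^p$ norm is at most $C_pD$. ∎

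**Lemma 5.** Suppose that the initial positions are i.i.d. with law $\nu$, or that they are deterministic and $\nu=\mu_0$. For $t\le T$, both $\|F_t-v_t\|$ and $\sup_{0<s\le T}g_s(R_s)$ have $L^p$ norm at most $C_{p,T}N^{-1/2}$.

*Proof.* We use the comparison processes of [3]. Fix $\alpha\in(0,1]$. Let $Y^\pm$ be BBMs killed at the boundary $R_s$. Their initial states are obtained by independently doubling (for $Y^+$) or deleting (for $Y^-$) each initial particle with probability $\alpha$.

Let $NF^\pm_s(r)$ count their particles in $B_r$. By (K1), $\mathbb EF_s^\pm=(1\pm\alpha)v_s$. Apply Lemma 4 to the $N$ families, using in turn their cumulative births, their cumulative deaths, and their counts in $B_r$ at time $t$. For any $q\ge2$, outside probability $C_{q,T}(\alpha\sqrt N)^{-q}$, we get $\|F_t^\pm-v_t\|\le2\alpha$ and
$$(1-2\alpha)N\le|Y_s^-|\le N\le|Y_s^+|\qquad(s\le T).$$

Couple the bees with either system as follows. Pair the $k$-th innermost particles of the two systems, for $k$ up to the smaller population size. Paired particles share a branching clock, and their radii coalesce on meeting. Re-pair after every birth or death.

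Motion and unpaired branchings preserve the inequalities $F^-\le F$ and $F\le F^+$. A bee branching at radius $x$ replaces $NF(r)$ by $\min(N,NF(r)+1_{x<r})$. Hence paired branchings preserve $F\le F^+$, and they preserve $F^-\le F$ as long as $|Y^-|\le N$. A death in $Y^-$ lowers $F^-$. A death in $Y^+$ removes an outermost particle, so it leaves $\min(1,F^+)$ unchanged as long as $|Y^+|\ge N$.

Thus both quantities in the lemma are at most $2\alpha$ outside probability $C_{q,T}(\alpha\sqrt N)^{-q}$. Take $q>p$ and integrate. ∎

*Proof of Theorem 3(b).* Fix a small $\varepsilon\in(0,\frac14-\kappa)$, and put $\delta=N^{-1/2+\varepsilon}$ and $h=N^{-1/4+\varepsilon}$. By geometric, Gaussian and Poisson tail bounds and Lemma 5, the following hold on $[0,T]$ outside a negligible event:

* every particle has at most $\log^2N$ descendants in the free BBM at time $T$;
* no ancestral line moves more than $h$ within time $\delta$;
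* every interval of length $\delta$ contains at least $N\delta/4$ removals;
* $g_s(R_s)\le\delta/\log^3N$ for all $s>0$.

On this event, the ancestral line of any bee alive at time $t$ has radius at most $R_s+2h$ for all $0<s\le t-\delta$. Otherwise every particle removed during $(s,s+\delta]$ would descend from a bee outside $B_{R_s}$ at time $s$. There are at most $N\delta/\log N$ such particles, a contradiction.

So every ancestral line lies in $\{\tau>t\}\cup E$, where
$$E=\{\tau\le t,\ |W_s|\le R_s+2h\text{ for all }0<s\le t-\delta\}.$$
The number of free particles whose path lies in a given set is a sum of $N$ i.i.d. variables with bounded moments. Hence, outside a negligible event,
$$\mu_t(A)\le u_t(A)+e^t\mathbb P(E)+N^{-1/3}.$$
The same holds for $A^c$, so it suffices to show $\mathbb P(E)\le Ch\log N$.

For $\eta=2^{-j}(t-\delta)\ge h$ with $j\ge1$, put $\Phi=\max_{[\eta,2\eta]}(|W_s|-R_s)$. Condition on $W_0$ and on the increments after time $\eta$, so that $\Phi$ is a function of $z=W_\eta$. For a signed coordinate vector $e$, let
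$$G_e=\{z:\ 0\le\Phi(z)\le2h,\quad \Phi(z+xe)\ge\Phi(z)+x/\sqrt d\ \text{ for all }x\ge0\}.$$
Considering a maximising time shows that these $2d$ sets cover $\{0\le\Phi\le2h\}$.

The translates $G_e+3\sqrt d\,hke$, for integers $k\ge0$, are disjoint and lie in $\{\Phi\ge0\}$. For $k\le\sqrt\eta/(h\log N)$, translation changes the Gaussian density by a bounded factor on $\{|z-W_0|\le\sqrt\eta\log N\}$. Since $\mathbb P(\Phi\ge0)\le\mathbb P(\tau\le2\eta)\le2\eta$, we obtain
$$\mathbb P(0\le\Phi\le2h)\le Ch\sqrt\eta\,\log N+C/N .$$
Sum over $\eta$, and add $\mathbb P(\tau\le2h)+\mathbb P(t-\delta<\tau\le t)\le2h+\delta$. ∎

### All times

Fix $K\ge R+2$. Call a radial distribution function $v$ *confined* if $v(K)\ge c_0$.

**Lemma 6.** For confined $v,v'$, we have $\|S_tv-S_tv'\|\le C_Ke^{-\gamma t}\|v-v'\|$.

*Proof.* Choose $a>R$ and $\lambda>1$ with $\lambda a<R_1$. Put $\zeta(r)=\tilde V(\lambda(r+\eta))$. For small $\eta>0$, $\zeta$ is positive on $[0,a]$, and
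$$\mathcal A\zeta=-\lambda^2\zeta-(d-1)\Big(\frac1r-\frac1{r+\eta}\Big)\zeta'.$$
The last term is nonpositive where $\lambda(r+\eta)\le R$. On the rest of $[0,a]$ it is $O(\eta)$, while $\zeta$ is bounded below independently of $\eta$. So we can fix $\eta$ with $(\mathcal A+1)\zeta\le-\gamma\zeta$ on $(0,a]$.

By (K2), both free boundaries stay below $a$ after some time $t_1=t_1(K)$. By (K1) and Dynkin's formula, $(\partial_t-\mathcal A-1)v_t=-1_{r>R_t}$ in distributions. Consider
$$w=S_tv-S_tv'-e^{t_1}\|v-v'\|\,e^{-\gamma(t-t_1)}\zeta/\min_{[0,a]}\zeta .$$
It is continuous, and nonpositive on the parabolic boundary of $(0,a)\times(t_1,\infty)$. On $\{w>0\}$ we have $S_tv'<1$, so $(\partial_t-\mathcal A-1)w\le0$ there. This set stays away from $r=0$ on bounded time intervals. The weak maximum principle gives $w\le0$. Exchange $v$ and $v'$, and use (K1) for $t\le t_1$. ∎

*Proof of Theorem 3(a).* Put $\Theta_t=\inf\{r:F_t(r)\ge c_0\}$ and $\Lambda_t=e^{\Theta_t}1_{\Theta_t\ge K}$. From any configuration, (K2) and Lemma 5 give
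$$\Theta_{t_0}\le\max(\Theta_0,2)-\tfrac12$$
outside a uniformly negligible event. By (K3), $\mathbb Ee^{2(\Theta_{t_0}-\Theta_0)}\le CN$. Cauchy–Schwarz yields
$$\mathbb E\Lambda_{t_0}\le e^{-1/2}\Lambda_0+\varepsilon_N(\Lambda_0+e^K),$$
with $\varepsilon_N$ negligible. If $F_0$ is confined, iteration shows that $\sup_n\mathbb E\Lambda_{nt_0}$ is negligible.

Choose a multiple $T$ of $t_0$ so large that the factor in Lemma 6 is at most $\frac12$, and $R_t<K$ for all $t\ge T$ and all confined data. The errors $e_n=\|F_{nT}-S_{nT}F_0\|$ satisfy
$$e_{n+1}\le\|F_{(n+1)T}-S_TF_{nT}\|+\tfrac12e_n+1_{\Theta_{nT}\ge K}.$$
Lemma 5 gives $\sup_n\|e_n\|_p\le CN^{-1/2}$. Using Lemma 5 and (K1) for intermediate times, we get
$$\sup_t\mathbb E\|F_t-S_tF_0\|^p\le C_{p,K}N^{-p/2}\qquad(F_0\text{ confined}).\tag{3}$$

For i.i.d. data, choose $K$ with $\nu(B_K)\ge3/4$. Then $F_0$ is confined outside a negligible event, and Lemmas 4 and 6 bound $\|S_tF_0-v_t\|$. ∎

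## 4. Equilibrium identities

From now on the process is stationary and indexed by $t\in\mathbb R$.

Let $\varphi_s(x)$ be a test function, where $s$ denotes time before $0$. It suffices that $\varphi$ be $C^1$, and piecewise $C^2$ across spheres. Put $\mathcal L=\Delta+1-\partial_s$. Itô's formula gives
$$\langle\mu_{-\delta},\varphi_\delta\rangle-\langle\mu_{-T},\varphi_T\rangle=\int_\delta^T\big[\langle\mu_{-s},\mathcal L\varphi_s\rangle-\varphi_s(X^*_{-s})\big]ds+Z(\varphi).\tag{4}$$
Here $Z(\varphi)$ is the terminal value of a martingale with jumps at most $2\|\varphi\|/N$. Its predictable bracket is $Q(\varphi)/N$, where
$$Q(\varphi)=\int_\delta^T\big\langle\mu_{-s},\,2|\nabla\varphi_s|^2+(\varphi_s-\varphi_s(X_{-s}^*))^2\big\rangle\,ds .$$
If $\|\varphi\|\le\frac12$, the exponential supermartingale gives $\mathbb Ee^{N(Z(\varphi)-Q(\varphi))}\le1$, because $e^x-1-x\le x^2$ for $|x|\le1$. For time-independent $\varphi$, stationarity gives
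$$\mathbb E\varphi(X^*)=\mathbb E\langle\mu,\Delta\varphi+\varphi\rangle.\tag{5}$$

We use the martingale central limit theorem in the following form [7, Ch. VIII]. If the jumps are bounded by constants tending to $0$ and the terminal brackets converge in probability to a constant $v$, then the terminal values converge in law to $\mathcal N(0,v)$.

**Lemma 7.** The measure $\mathbb E\mu$ has a density bounded by $C$. For fixed $\eta>0$, the probability $\mathbb P(\sup_{[0,N]}M>R+\eta)$ is negligible. For some $\lambda>0$, $\mathbb Ee^{\lambda M}\le C$.

*Proof.* The first claim follows from domination by the free BBM over one unit of time.

Start all particles at $0$, and let time tend to infinity in (3) and in the bound on $\Lambda$. By (K5) and Lemma 6, under $\pi^N$ we have $\mathbb E\|F-V\|^p\le C_pN^{-p/2}$ and $\mathbb Ee^\Theta\le C$. Now (K4) and a union bound give the second claim.

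Let $\varphi_0=\exp(\lambda\sqrt{1+|x|^2})$ with $\lambda\le1$, and $\varphi=\varphi_0/(1+\varepsilon\varphi_0)$. Then $\Delta\varphi\le(d+1)\lambda\varphi$, so (5) gives
$$\mathbb E\varphi(M)\le(1+(d+1)\lambda)\big[(1-c_0)\mathbb E\varphi(M)+\mathbb E\varphi(\Theta)\big].$$
Take $\lambda$ small and let $\varepsilon\to0$. ∎

In particular, (5) extends to the test functions of quadratic growth used below.

### A test function for the edge

Fix $h_0>0$ with $[R-2h_0,R+2h_0]\subset(0,R_1)$. Take $a$ in this interval and $0<r<a$. Put $y=a-r$ and $m=1-(r/a)^d$. With $P^a_s$ the Neumann semigroup of $B_a$, define
$$\psi_s=e^sP_s^a(1_{|x|\ge r}-m)\quad\text{on }B_a .$$
Extend $\psi_s$ outside $B_a$ by its boundary value $b(s)$. Then
$$\mathcal L\psi_s=k(s)1_{|x|>a},\qquad k=b-b'.$$

**Lemma 8.** The following hold uniformly in $a$ and $r$.

(a) The function $\psi_s$ is radially nondecreasing, $b,k\ge0$, and $\int_0^\infty k=\tilde V(r)/\tilde V(a)$.

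(b) Put $\beta(s)=e^{-\gamma s}\min(1,y/\sqrt s)$. Then $\|\nabla^j\psi_s\|\le Cs^{-j/2}\beta(s)$ for $j=0,1,2$, and $\int_{B_a}|\psi_s|\le Cy$.

(c) $b(s)\sqrt{\pi s}/y\to1$ when both $s\to0$ and $y/\sqrt s\to0$.

*Proof.* (a) The radius of reflected Brownian motion is a one-dimensional diffusion, so $P_s^a$ preserves radial monotonicity. Since $\psi_s$ has mean zero on $B_a$, we have $b\ge0$. Since $\psi'_s(a)=0$, we have $k=-\psi_s''(a-)\ge0$.

The function $b-\psi_s$ and its gradient vanish on $\partial B_a$, and it equals $1_{B_r}$ at $s=0$. Green's formula gives
$$\frac d{ds}\,U(0)\int_{B_a}J\,(b-\psi_s)=-k(s)\tilde V(a).$$
Integrate in $s$, using the decay in (b).

(b) For $s\le1$, the Gaussian upper bound for the Neumann kernel gives the case $j=0$. The standard estimates $\|\nabla^jP^a_sf\|\le Cs^{-j/2}\|f\|$, applied from time $s/2$, give $j=1,2$. The integral bound is $L^1$ contraction. For $s\ge1$, use that the first nonzero radial Neumann eigenvalue is $(R_1/a)^2>1$.

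(c) Start reflected Brownian motion uniformly in the shell $\{r\le|x|\le a\}$. Its distance from $\partial B_a$ at time $s$, divided by $\sqrt s$, converges in law to $|\mathcal N(0,2)|$, since the radial drift is bounded near $a$. By symmetry of the kernel and (b), the densities of these variables are uniformly Lipschitz on compact sets. Their values at $0$ therefore converge to $\pi^{-1/2}$. These values are $(1+o(1))\sqrt s\,(e^{-s}b(s)+m)/y$, and $m=O(y)$. ∎

Write $Z=Z(\psi)$, $Z'=Z(\psi^2)$ and $Q=Q(\psi)$, all taken over $s\in(0,\infty)$. Since $\int k=\int b+1-m$, formula (4) becomes
$$\boxed{\,g_0(r)=1-\frac{\tilde V(r)}{\tilde V(a)}+\int_0^\infty k(s)\,g_{-s}(a)\,ds+\int_0^\infty\big(b(s)-\psi_s(M_{-s})\big)ds+Z.\,}\tag{6}$$
Both integrals are nonnegative.

Next, $\mathcal L(\psi^2)=2|\nabla\psi|^2-\psi^2+2bk1_{|x|>a}$. Applying (4) to $\psi^2$ gives
$$Q+Z'=\langle\mu_0,\psi_0^2\rangle+2\int_0^\infty\Big[\psi_s(M_{-s})^2+\langle\mu_{-s},\psi_s^2\rangle-\psi_s(M_{-s})\langle\mu_{-s},\psi_s\rangle-bk\,g_{-s}(a)\Big]ds.\tag{7}$$

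The limits $\delta\to0$ and $T\to\infty$ used here are legitimate. The version of (7) on $[\delta,T]$ bounds $\mathbb EQ$ uniformly, and $Q(\psi^2)\le CQ$, so both martingales converge in $L^2$. Almost surely there is no jump at time $0$ and no particle of radius $r$ at that time.

Put $\ell(y)=\log(2+1/y)$. By Lemma 8 and (7),
$$Q+Z'\le g_0(r)+Cy^2\ell(y).$$
For $|\theta|$ below a fixed small constant, $\varphi=\theta\psi-4\theta^2\psi^2$ satisfies $\|\varphi\|\le\frac12$ and $Q(\varphi)\le4\theta^2Q$. Thus $Z(\varphi)-Q(\varphi)\ge\theta Z-4\theta^2(Q+Z')$, and
$$\mathbb E\exp\Big(N\big[\theta Z-4\theta^2\big(g_0(r)+Cy^2\ell(y)\big)\big]\Big)\le1.\tag{8}$$

## 5. Proof of Theorem 1

### Step 1: the lower tail

Take $a=R$. On $\{M_0<R-y\}$ we have $g_0(r)=0$, so (6) and (1) give $Z\le-cy^2$. Use (8) with $\theta=-c'/\ell(y)$ and $c'$ small:
$$\mathbb P(M<R-y)\le\exp\big(-cNy^2/\ell(y)\big),\qquad 0<y<R.$$
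This exponent has the order predicted in [5]. In particular,
$$\|(R-M)_+\|_p\le C_p\sigma.\tag{9}$$

### Step 2: the upper tail

Write $\bar g=\mathbb Eg$. Apply (5) to $\varphi=\frac12(|x|-r)_+^2$, for which $\Delta\varphi\ge1_{|x|>r}$. This gives
$$\bar g(r)\le\tfrac12\mathbb E(M-r)_+^2.\tag{10}$$

For $R\le r<a$, let $\varphi$ instead be the radial $C^1$ function vanishing on $B_r$ with $\Delta\varphi=1_{r\le|x|<a}$. It is nondecreasing, $\varphi(a)\ge cy^2$, and $\langle\mu,\varphi\rangle\le g(r)\varphi(M)$. So (5) gives
$$\bar g(r)-\bar g(a)\ge\mathbb E[\varphi(M)(1-g(r))]\ge cy^2\big(\mathbb P(M\ge a)-\bar g(r)\big).\tag{11}$$

Now take $r=R+h$ and $a=R+2h$, with $\sigma\le h\le h_0$. By (2), $\frac d{ds}\langle U,\psi_s\rangle=\psi_s(R)$, so $\int_0^\infty\psi_s(R)\,ds=m$. Identity (6) becomes
$$g_0(r)=\int_0^\infty k(s)g_{-s}(a)\,ds+L+Z,\qquad L=\int_0^\infty\big(\psi_s(R)-\psi_s(M_{-s})\big)ds.\tag{12}$$

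Put $D_s=(R-M_{-s})_+$. By monotonicity, Lemma 8(b) and $\psi_s'(a)=0$,
$$\psi_s(R)-\psi_s(M_{-s})\le CD_s\min\big(s^{-1/2},\ h(h+D_s)s^{-3/2}\big).$$
Split the integral at $s=h^2$, and use (9) and Minkowski's inequality. This gives $\|L_+\|_p\le C_ph\sigma$.

Apply (8) with $\theta=1/(Nh\sigma)\le1/\log N$. Since $\theta h^2\ell(h)\le h\sigma$, we conclude that
$$L+Z\le\frac{4g_0(r)}{\log N}+h\sigma\,\Xi,\qquad \Xi\ge0,\quad\|\Xi\|_p\le C_p\ \text{ for all }p .$$

Multiply (12) by $1_{M_0\ge r}$, which leaves its left side unchanged, and take expectations. Since $\int k\le1+Ch^2$ by (1),
$$\bar g(r)-\bar g(a)\le\Big(Ch^2+\frac4{\log N}\Big)\bar g(r)+h\sigma\,\mathbb E[\Xi;\,M_0\ge r].$$

Put $H=(M-R)_+$, and fix an integer $n\ge3$ and $\eta>0$. Combine the last display with (10) and (11), and split according to whether $\sigma\Xi/h\le\eta$:
$$\mathbb P(H\ge2h)\le C\eta\,\mathbb P(H\ge h)+C_{n,\eta}\Big(\frac\sigma h\Big)^{n+1}+C\Big(1+\frac1{h^2\log N}\Big)\mathbb E(H-h)_+^2 .$$
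Multiply by $nh^{n-1}$ and integrate over $[\sigma,h_1]$, where $h_1\le h_0$ is fixed:
$$2^{-n}\mathbb EH^n\le C_n\Big(\eta+h_1^2+\frac1{\log N}\Big)\mathbb EH^n+C_{n,\eta}\sigma^n+\mathbb E[H^n;H>2h_1].$$
By Lemma 7, $\mathbb EH^n$ is finite and the last term is negligible. Choose $\eta$ and $h_1$ small enough to absorb the first term. Together with (9), this proves
$$\|M-R\|_p\le C_p\sigma\qquad\text{for all }p<\infty.\tag{13}$$

### Step 3: the mean

Taking $\varphi=J$ in (5) gives $\mathbb EJ(M)=0$. We have $J(R)=0$, $J'(R)\neq0$ and $J''(R)=-\frac{d-1}RJ'(R)$. Taylor's formula and (13) yield
$$\mathbb E(M-R)=\frac{d-1}{2R}\,\mathbb E(M-R)^2+O(\sigma^3).\tag{14}$$

### Step 4: the Gaussian limit

Fix $x\in\mathbb R$ and take
$$a=R+x\sigma,\qquad y=\sigma(\log N)^{-1/4},\qquad r=a-y.$$
We claim that
$$\mathbb E\Big|Q-2\int_0^\infty b^2\Big|\le C_x\sigma^2.\tag{15}$$
By (10) and (13), $\bar g(a)\le\bar g(r)\le C\sigma^2$. We estimate the terms of (7) in $L^1$.

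* The terms $\langle\mu_0,\psi_0^2\rangle\le g_0(r)+m^2$ and $\int bk\,g_{-s}(a)\,ds$ are $O(\sigma^2)$.
* Lemmas 7 and 8(b) give $\mathbb E\langle\mu,|\psi_s|\rangle\le C(y+\bar g(a))\le Cy$. The two terms containing $\mu_{-s}$ therefore contribute at most $Cy\int\beta\le Cy^2$.
* We have $b-\psi_s(M)\le C\beta(s)(a-M)_+^2/s$. Hence $\mathbb E|b^2-\psi_s(M)^2|\le C\min(1,\sigma^4/s^2)$, whose integral is $O(\sigma^2)$.
* Finally, $\mathbb EZ'^2\le C\,\mathbb EQ/N\le C(\sigma^2+y^2\log N)/N\le C\sigma^4$.

This proves (15). By Lemma 8(b) and (c),
$$\int_0^\infty b^2\sim\frac{y^2}\pi\log\frac1{y^2}\sim\frac{y^2\log N}\pi .$$
Since $\sigma^2=o(y^2\log N)$, the bracket $Q/(y^2\log N)$ of $Z/(y\sigma)$ tends to $2/\pi$ in probability. The jumps are $O(1/(Ny\sigma))=o(1)$. Hence $Z/(y\sigma)$ converges in law to $G\sim\mathcal N(0,2/\pi)$.

By (1), $\tilde V(r)/\tilde V(a)-1=y\sigma(x+o(1))$. Dropping the integrals in (6) gives $g_0(r)\ge Z-y\sigma(x+o(1))$. Since $g_0(r)>0$ implies $M_0\ge r$,
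$$\liminf_N\mathbb P(M\ge R+x\sigma-y)\ge\mathbb P(G>x).$$

Since $y=o(\sigma)$, every subsequential limit of $(M-R)/\sigma$ stochastically dominates $G$. By (13) and (14), every such limit has mean zero, so it has the law of $G$. The bound (13) gives tightness and convergence of all moments. The expansion of $\mathbb EM$ now follows from (14). ∎

## 6. Proof of Theorem 2

The radius fluctuates on a scale larger than $N^{-1/2}$. For nonradial test functions we therefore need cancellation in the direction of $X^*$.

**Lemma 9.** Let $\varphi_t(x)$ be bounded and measurable, with $\varphi_t^\circ=0$ and $|\varphi_t(x)|\le w_t(|x|)$. Then
$$\mathbb E\Big|\int_0^1\varphi_t(X_t^*)\,dt\Big|\le CN^{-c}\Big(\int_0^1\mathbb E\,w_t(M)^2\,dt\Big)^{1/2}.$$

*Proof.* The function $\varphi$ is the Haar average of $\varphi-\varphi\circ O$ over orthogonal maps $O$. Each $O$ is a product of at most $d$ reflections. By telescoping, $\varphi-\varphi\circ O$ is a sum of at most $d$ functions, each odd under a reflection and bounded by $2w$. We may therefore assume that $\varphi$ is odd under reflection in a hyperplane $\Pi$ through $0$.

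Start the free BBM from the bees at time $-T$, where $T=\frac12\log N$. The first visits of ancestral lines to $\Pi$ during $[-T,1]$ are the roots of finitely many disjoint subtrees. For $j\ge1$, let $I_j\subset[0,1]$ be the set of times at which the farthest bee belongs to subtree $j$. Let $I_0$ be the remaining times, and put $A_j=\int_{I_j}\varphi_t(X^*_t)\,dt$.

Reflect each subtree independently with probability $\frac12$. By the branching property, this preserves the law of the BBM. It preserves all radii, and hence all removals and all the sets $I_j$. It multiplies the $A_j$, $j\ge1$, by independent signs. Since $A_j^2\le|I_j|\int_{I_j}w_t(M_t)^2dt$,
$$\mathbb E\Big|\sum_{j\ge0}A_j\Big|\le2\,\mathbb E\Big(\sum_{j\ge0}A_j^2\Big)^{1/2}\le2\Big(\mathbb E\max_{j\ge0}|I_j|\Big)^{1/2}\Big(\int_0^1\mathbb Ew_t(M)^2dt\Big)^{1/2}.$$
It remains to show that $\mathbb E\max_j|I_j|\le CN^{-c}$.

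Call an edge of the genealogical tree an *individual*. While an individual is the farthest bee, it is removed or branches at total rate $N$. Conditionally on the past at its birth, its total time as farthest bee is therefore dominated by an exponential variable of rate $N$.

Outside a negligible event, all these times are at most $(\log^2N)/N$, and each of the $N$ families has at most $N^{2/3}$ individuals by time $1$. On that event, $\max_{j\ge1}|I_j|\le N^{-1/4}$.

The same domination gives $\mathbb E|I_0|\le C\,\mathbb En_0/N$, where $n_0$ counts the bees at time $0$ whose lines avoided $\Pi$ during $[-T,0]$. By strict domain monotonicity, we can fix $a>R$ such that half of $B_a$ has principal Dirichlet eigenvalue greater than $1$. By Lemma 7, the bees stay in $B_a$ during $[-T,0]$ outside a negligible event. The many-to-one formula then gives
$$\mathbb En_0/N\le Ce^{-\gamma T}+N^{-1}\le CN^{-c}.\qquad∎$$

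### The martingale approximation

We use a backward test function, as in central limit theorems for Fleming–Viot systems [6]. For $d=1$, its boundary conditions correspond to the linearisation in [4].

By (10) and (13), $\bar g(R)=O(\sigma^2)$. After subtracting a constant and rescaling, we may therefore assume that $f$ vanishes off $B_R$, that $\int_{B_R}f\,dx=0$, and that $\|f\|\le1$. On $B_R$, now define
$$\psi_s=\psi_s^\circ+\psi_s^\perp,\qquad\psi^\circ_s=e^sP_sf^\circ,\qquad\psi_s^\perp=e^sP_s^D(f-f^\circ).$$
Extend $\psi_s^\circ$ by its boundary value $b(s)$. Extend $\psi^\perp_s$ by odd reflection:
$$\psi_s^\perp(\rho\omega)=-\chi(\rho)\,\psi_s^\perp((2R-\rho)\omega),\qquad \rho>R,\ |\omega|=1.$$
Here $\chi$ is smooth, equals $1$ near $R$, and vanishes beyond $3R/2$. Both extensions are $C^1$.

The function $f^\circ$ is radial with mean zero, and $f-f^\circ$ is orthogonal to $U$. So only eigenvalues greater than $1$ occur, and both components satisfy
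$$\|\nabla^j\psi_s\|\le Cs^{-j/2}e^{-\gamma s}\quad(j\le2),\qquad|\mathcal L\psi_s|\le Cs^{-1}e^{-\gamma s}1_{|x|>R}.$$
By (2), $\langle U,f\rangle=-\int_0^\infty b$. Take $\delta=1/N$ and $T=\infty$ in (4):
$$\langle\mu_{-\delta},\psi_\delta\rangle-\langle U,f\rangle=Z(\psi)+\int_\delta^\infty\Big[\langle\mu_{-s},\mathcal L\psi_s\rangle+\big(b-\psi^\circ_s(M_{-s})\big)-\psi_s^\perp(X^*_{-s})\Big]ds+O(\delta).$$

By (13), the first two integrands have $L^1$ norm at most $C\sigma^2s^{-1}e^{-\gamma s}$. They contribute $O(\sigma^2\log N)$. For the third, apply Lemma 9 on successive unit intervals, with
$$w_s(\rho)=Cs^{-1/2}e^{-\gamma s}|\rho-R|\,1_{s>\delta}.$$
It contributes $O(N^{-c}\sigma\sqrt{\log N})$. All these errors are $o(N^{-1/2})$ in $L^1$, uniformly in $f$.

It remains to pass from time $-\delta$ to time $0$. The expected number of branchings in this interval is $1$, so ignoring them changes $\langle\mu_0,f\rangle$ by $O(1/N)$ in $L^1$. For independent motions, the conditional mean is $\langle\mu_{-\delta},e^{\delta\Delta}f\rangle$. By the density bound in Lemma 7, the expected conditional variance is at most
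$$CN^{-1}\big(\|f\|_{L^2}^2-\|e^{\delta\Delta}f\|^2_{L^2}\big).$$
This is $o(1/N)$ for fixed $f$, and $O(1/N)$ uniformly.

Put $r_N=R-N^{-1/2}\log N$. Free, reflected and killed Brownian motion agree until they hit $\partial B_R$, so $|e^{\delta\Delta}f-\psi_\delta|\le C/N$ on $B_{r_N}$. Also $\bar g(r_N)\le C(\log^2N)/N$ by (10) and (13). Altogether,
$$\mathbb E\big|\langle\mu_0-U,f\rangle-Z(\psi)\big|\tag{16}$$
is $o(N^{-1/2})$ for fixed $f$, and $O(N^{-1/2})$ uniformly in $f$.

### The variance

By Lemma 7, the expected integrand of $Q(\psi)$ is at most $C(\|\nabla\psi_s\|_{L^2}^2+e^{-2\gamma s})$. By the energy identity for the heat equation, the integral of this bound over $(0,\infty)$ is bounded uniformly in $f$. With (16), this proves the uniform $N^{-1/2}$ estimate.

For fixed $s>0$, both $\psi_s$ and $\nabla\psi_s$ are bounded and continuous, and $\psi_s=b(s)$ on $\partial B_R$. By (K5) and dominated convergence,
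$$Q(\psi)\longrightarrow\int_0^\infty\big\langle U,\,2|\nabla\psi_s|^2+(\psi_s-b)^2\big\rangle\,ds\quad\text{in }L^1 .$$
Applying (2) to $\psi_s$ and $\psi_s^2$ gives
$$\frac d{ds}\operatorname{Var}_U(\psi_s)=\big\langle U,\,(\psi_s-b)^2-2|\nabla\psi_s|^2\big\rangle .$$
Integrating in $s$ shows that the limit of $Q(\psi)$ is $\Sigma(f)$. The martingale central limit theorem and (16) prove the first assertion of Theorem 2.

### The mean measure

By (11) and Theorem 1,
$$\bar g(R)\ge c\sigma^2\big(\mathbb P(M\ge R+\sigma)-\bar g(R)\big)\ge c'\sigma^2 .$$
Since $U(B_R^c)=0$, this is the lower bound.

By uniqueness of $\pi^N$, the measure $\mathbb E\mu$ is invariant under orthogonal maps. Since $\bar g(R)=O(\sigma^2)$, it suffices for the upper bound to treat radial $f$ supported in $B_R$ with $\|f\|\le1$.

The number $1$ is not a radial Neumann eigenvalue of $B_R$. So there is a radial $\varphi$ with $(\Delta+1)\varphi=f$ in $B_R$, $\varphi'(R)=0$ and $\|\varphi\|+\|\varphi''\|\le C$. Extend it by the constant $\varphi(R)$. Then (2), (5) and (13) give
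$$\mathbb E\langle\mu-U,f\rangle=\mathbb E[\varphi(M)-\varphi(R)]-\varphi(R)\,\bar g(R)=O(\sigma^2).$$
This completes the proof of Theorem 2. ∎
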